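\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Recognition of linear and unitary groups]{A simpler proof of recognition by element orders for simple linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are isospectral if they have the same set of element orders. Grechkoseeva, Staroletov and Vasil'ev recently finished the solution of the recognition problem for simple linear and unitary groups by settling dimensions $9$ and $10$ in odd characteristic. We give a simpler proof of their result. One inequality bounds the rank of a possible cross-characteristic composition factor. Then one argument excludes all symplectic and orthogonal factors, and another excludes all linear and unitary ones.
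\end{abstract}

\maketitle

\section{Introduction}

Very little arithmetic information is needed to identify a finite simple group. Shi \cite{84Shi,86Shi} discovered that no other finite group has the same set of element orders as $L_2(5)$ or as $L_2(7)$. The long line of research that grew out of this observation is surveyed in \cite{23Survey}.

The set $\omega(G)$ of element orders of a finite group $G$ is its \emph{spectrum}, and groups with a common spectrum are \emph{isospectral}. Let $h(G)$ count the isomorphism types of finite groups isospectral to $G$. To solve the \emph{recognition problem} for $G$ is to find $h(G)$ and, when it is finite, to list these groups. Simple groups are named as in \cite{85Atlas}, with the abbreviations $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$.

Mazurov conjectured that, apart from explicit exceptions, a finite group isospectral to a nonabelian simple group $L$ is almost simple with socle $L$. This is now known for all simple groups \cite{26GSV2}. The linear and unitary part, which \cite{26GSV2} takes as an input, is the following theorem of Grechkoseeva, Staroletov and Vasil'ev \cite{26GSV}. Our aim is to simplify its proof.

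\begin{theorem}\label{t:main}
Let $L$ be a finite nonabelian simple linear or unitary group.
\begin{enumerate}
\item $h(L)=\infty$ for $L=L_2(9)$, $L_3(3)$, $U_3(5)$, $U_4(2)$, $U_5(2)$, and for $L=U_3(q)$ with $q$ a Mersenne prime and $q^2-q+1$ a prime.
\item For every other $L$, the number $h(L)$ is finite, the finite groups isospectral to $L$ are almost simple with socle isomorphic to $L$, and they are explicitly known.
\end{enumerate}
\end{theorem}

\begin{rem}
The groups in (ii) can be read off from \cite[Tables 1 and 2]{23Survey}, where the rows stated for large dimension now apply to all the dimensions left open there.
\end{rem}

Most cases of Theorem~\ref{t:main} predate \cite{26GSV}. Characteristic $2$ and dimensions up to $4$ are covered in \cite{23Survey}. Dimensions $5$ to $8$ were settled in \cite{12GrLyt,24GrPan,26Pan,26GreRod}. Vasil'ev \cite{15Vas} dealt with large dimensions, and Staroletov \cite{17Sta,26Sta} extended this to all dimensions from $11$ on. We quote these cases, as \cite{26GSV} does. What that paper adds, and what we prove anew, is the following.

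\begin{theorem}\label{t:l9l10}
Let $L=L_n^\varepsilon(q)$ with $n\in\{9,10\}$, $\varepsilon\in\{+,-\}$ and $q$ odd. If $G$ is a finite group and $\omega(G)=\omega(L)$, then $G$ is almost simple and its socle is isomorphic to $L$.
\end{theorem}

By general results, a counterexample $G$ has a composition factor $S$ that is a classical group over a field of order $u$ coprime to $q$. The proof in \cite{26GSV} starts from results of \cite{26Sta} on the cocliques of $S$, on the outer automorphisms induced by $G$, and on the exponents of classical groups. It then treats eight families of groups $S$ one at a time, using separate numerical estimates and direct checks of the surviving values of $q$ and $u$.

Our proof of Theorem~\ref{t:l9l10} uses no result of \cite{26GSV} or \cite{26Sta}, no exponent tables and no machine computation. After one inequality has bounded the rank of $S$ (Lemma~\ref{l:rank}), two observations finish the argument. First, $8$, $9$ and $10$ are composite. For symplectic or orthogonal $S$, this forces a common neighbor on two primes that have none in the prime graph of $L$ (Lemma~\ref{l:bcd}). Second, for linear or unitary $S$, the prime graph shows that $q^2+1$ and $u^2+1$ have the same odd part, which is nearly impossible (Lemma~\ref{l:a}).

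Several ingredients come from earlier work. The arguments in Section~\ref{s:structure} are adapted from those of Grechkoseeva and Rodionov \cite[Section 3]{26GreRod} for dimension $8$, and the comparison of $r$-parts in Lemma~\ref{l:transfer} goes back to \cite{20GrZv}. Primes without common neighbors are exploited in \cite{20YanGrVas,26GreRod,26GSV}. Locating a prime of $S$ by the cocliques through it is a method of \cite{15Vas}. The last step of Lemma~\ref{l:a} parallels the last case of \cite[Section 4]{26GSV}, where $q^4+1$ is used. We do not revisit the symplectic and orthogonal groups $L$ of \cite[Theorem 3]{26GSV}.

\section{Preliminaries}\label{s:pre}

Let $b$ be an integer with $|b|\geq2$. For a prime $r$, we write $(b)_r$ for the $r$-part of $b$. If $r$ is odd and does not divide $b$, then $e(r,b)$ is the order of $b$ modulo $r$. For $j\geq3$, put
$$R_j(b)=\{r\mid e(r,b)=j\},\qquad k_j(b)=\prod_{r\in R_j(b)}(b^j-1)_r.$$
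The primes in $R_j(b)$ are congruent to $1$ modulo $j$. So they are at least $5$, and at least $11$ if $\varphi(j)\geq4$, where $\varphi$ is Euler's function. Let $\Phi_j$ be the $j$th cyclotomic polynomial and $s$ the largest prime divisor of $j$. Then $k_j(b)=\Phi_j(b)/(s,\Phi_j(b))$ by \cite{97Roi}.

\begin{lemma}\label{l:kj}
If $\varphi(j)\geq4$, then $k_j(b)>b^4/7$.
\end{lemma}

\begin{proof}
Put $u=|b|$. We have
$$\Phi_j(b)=u^{\varphi(j)}\prod_{i\mid j}(1-b^{-i})^{\mu(j/i)}>u^{\varphi(j)}\prod_{i\geq1}(1-2^{-i})>u^{\varphi(j)}/4$$
and $s\leq\varphi(j)+1$. If $\varphi(j)\geq6$, this gives $k_j(b)/u^4>2^{\varphi(j)-6}/(\varphi(j)+1)\geq1/7$. The cases $j=8,12$ are clear. If $j=5$ or $10$, then $\Phi_j(b)>u^5/(u+1)$, and $5$ divides $\Phi_j(b)$ only when $u\geq4$. So $k_j(b)>4u^4/25$.
\end{proof}

For a finite group $G$, let $\pi(G)$ be the set of primes dividing $|G|$, and let $\exp_r(G)$ be the exponent of a Sylow $r$-subgroup. In the \emph{prime graph} $GK(G)$, distinct primes $r,s\in\pi(G)$ are adjacent when $rs\in\omega(G)$. A \emph{coclique} is a set of pairwise nonadjacent vertices.

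In the next four lemmas, $X$ is a simple classical group over a field of order $u$ and characteristic $v$. Its \emph{rank} $l$ is defined by writing $X$ as $L_{l+1}^\pm(u)$, $S_{2l}(u)$, $O_{2l+1}(u)$ or $O_{2l}^\pm(u)$. Put $b=-u$ if $X$ is unitary and $b=u$ otherwise. A prime $r\in\pi(X)\setminus\{2,v\}$ has \emph{index} $e(r)=e(r,b)$. Its \emph{weight} $w(r)$ is $e(r)/2$ if $X$ is symplectic or orthogonal and $e(r)$ is even, and $w(r)=e(r)$ in all other cases.

\begin{lemma}\label{l:adj}
Let $l\geq4$, and let $r,s\in\pi(X)\setminus\{2,v\}$ be distinct. If $e(r)=e(s)$, then $r$ and $s$ are adjacent in $GK(X)$. Furthermore, the following hold.
\begin{enumerate}
\item Let $X=L_m^\tau(u)$. Weights are at most $m$. If $2\leq w(r)\leq w(s)$, then $r$ and $s$ are adjacent exactly when $w(r)+w(s)\leq m$ or $w(r)$ divides $w(s)$. If $w(r)=1$ and $w(s)\leq m-2$, they are adjacent. The prime $r$ is adjacent to $v$ exactly when $w(r)\leq m-2$.
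\item Let $X$ be symplectic or orthogonal. Weights are at most $l$, and adjacency of $r$ and $s$ depends only on their indices. They are adjacent if one index is an odd multiple of the other. Otherwise, they are adjacent if $w(r)+w(s)<l$ and nonadjacent if $w(r)+w(s)>l$. If $w(r)=1$, then all $s$ not adjacent to $r$ have the same index. If $w(r)\leq l-2$, then $r$ is adjacent to $v$. If $r$ is adjacent to $v$, then it is adjacent to $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are parts of the adjacency criterion \cite[Sections 2--4]{05VasVd}, corrected in \cite[Propositions 2.4 and 2.5]{11VasVd}. We spell out the case $w(r)=1$ of (ii). Let $u\equiv\theta\pmod r$ with $\theta=\pm1$, and let $s$ be nonadjacent to $r$. If $X=O_{2l}^\tau(u)$ and $\theta^l=\tau1$, then $w(s)=l-1$ and $s$ divides $u^{l-1}+\theta^{l-1}$. In all other cases, $w(s)=l$ and $s$ divides $u^l+\theta^l$.
\end{proof}

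\begin{lemma}[{\cite[Tables 4 and 6]{05VasVd}, \cite[Tables 2 and 3]{11VasVd}}]\label{l:cocliques}
\leavevmode
\begin{enumerate}
\item If $GK(X)$ has a coclique of four primes greater than $3$, then $l\geq4$. If $X=L_m^\tau(u)$ and $GK(X)$ has a coclique of size $5$, then $m\geq9$.
\item For $l\geq4$, a coclique containing $v$ has size at most $4$, and size $4$ occurs only if $X=O_{2l}^-(u)$ with $l$ even.
\item If $X=O_{12}^-(u)$ and $u$ is odd, then every odd prime not adjacent to $2$ has index $12$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:orders}
Let $l\geq4$.
\begin{enumerate}
\item Element orders of $\Aut X$ are at most $u^{l+1}/(u-1)$, and so at most $2u^l$.
\item $X$ has an element of order at least $(u^l-1)/(l+1)$.
\item If $r\in\pi(X)\setminus\{2,v\}$, then $\exp_r(X)\geq(b^{e(r)}-1)_r$. Equality holds if $X=L_m^\tau(u)$ and $re(r)>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
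For (i), see \cite[Theorem 2.16 and Table 3]{15GMPS}. The rest is read off from the spectra of classical groups \cite{08But,10But}. In (ii), take the order $|b^l-1|/(l+1,b-1)$, $(u^l+1)/(2,u-1)$ or $(u^l\mp1)/(4,u^l\mp1)$, according to the type of $X$.
\end{proof}

\begin{lemma}[{\cite[Lemmas 2.13 and 2.16]{20YanGrVas}}]\label{l:action}
Let $l\geq4$, and let $X$ act on a nonzero finite vector space $W$ of characteristic $r\neq v$. If an odd prime $s\neq r$ divides the order of a proper parabolic subgroup of $X$, then $rs\in\omega(W\rtimes X)$.
\end{lemma}

From now on $L=L_n^\varepsilon(q)$, where $n\in\{9,10\}$ and $q$ is a power of an odd prime $p$. Put $a=\varepsilon q$. For $3\leq i\leq n$, we abbreviate $R_i(a)$ and $k_i(a)$ to $R_i$ and $k_i$, and $r_i$ stands for a prime in $R_i$. Put
$$\rho=\{p\}\cup R_3\cup\dots\cup R_n.$$
The remaining primes of $\pi(L)$ divide $q^2-1$. Note that $k_i\geq q+2$: use Lemma~\ref{l:kj} if $i\neq3,4,6$, and the formula for $k_i$ otherwise.

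\begin{lemma}\label{l:L}
The following hold in $GK(L)$.
\begin{enumerate}
\item Each $R_i$ is a clique, and $p$ is adjacent to $r_i$ exactly when $i\leq n-2$. For $i<j$, the primes $r_i$ and $r_j$ are adjacent exactly when $(i,j)$ is one of
$$(3,4),\ (3,5),\ (3,6),\ (3,9),\ (4,5),\ (4,8),$$
or $n=10$ and $(i,j)$ is one of $(3,7)$, $(4,6)$, $(5,10)$.
\item The primes $r_{n-1}$ and $r_n$ have no common neighbor. If $n=9$, then $r_9$ is not adjacent to $2$.
\item The numbers $k_i$ and $k_4k_8$ lie in $\omega(L)$. If $r,s\in\rho$ are adjacent, and $p\notin\{r,s\}$ or $p\geq11$, then $\exp_r(L)\exp_s(L)\in\omega(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemma~\ref{l:adj}(i). By \cite{08But}, an element order divisible by $r_n$ or by $r_{n-1}$ divides, respectively,
$$\frac{a^n-1}{(a-1)(n,a-1)}\quad\text{or}\quad\frac{a^{n-1}-1}{(n,a-1)}.$$
These numbers are coprime, and the first is odd when $n=9$. This gives (ii). Again by \cite{08But}, the spectrum of $L$ contains $k_i$, contains $k_ik_j$ for each pair listed in (i), and contains $pk_i$ for $i\leq n-2$. Since $\exp_r(L)=(k_i)_r$ for $r\in R_i$, and $\exp_p(L)=p$ for $p\geq11$, we obtain (iii).
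\end{proof}

By (i), the set $\rho$ is covered by the five cliques $R_3\cup R_9$, $R_4\cup R_8$, $R_5\cup R_{10}$, $R_6$ and $R_7\cup\{p\}$, where $R_{10}$ is omitted if $n=9$. Also, $GK(L)$ has the following cocliques:
\begin{equation}\label{e:cocl}
\begin{array}{ll}
n=9,10:&\{r_5,r_6,r_7,r_8,r_9\},\ \{p,r_{n-1},r_n\};\\
n=9:&\{r_4,r_6,r_7,r_9\},\ \{r_3,r_7,r_8\};\\
n=10:&\{r_6,r_7,r_8,r_9,r_{10}\},\ \{r_4,r_7,r_9,r_{10}\},\ \{r_3,r_8,r_{10}\}.
\end{array}
\end{equation}

\section{The structure of groups isospectral to $L$}\label{s:structure}

Suppose that $G$ is a counterexample to Theorem~\ref{t:l9l10}. Our starting point is a collection of general published theorems on groups isospectral to simple groups.

\begin{lemma}\label{l:reduction}
Let $K$ be the solvable radical of $G$. Then $S\leq\overline G=G/K\leq\Aut S$ for a simple classical group $S$ of characteristic $v\neq p$, and the following hold.
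\begin{enumerate}
\item A coclique of $GK(G)$ of size at least $3$ contains at most one prime divisor of $|K|\cdot|\overline G/S|$.
\item $K$ is nilpotent.
\item If $S$ has rank at least $2$, then $\overline G\cap\Inndiag S=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of a nonabelian simple group $S$ and item (i) are proved in \cite{05Vas}. By \cite[Theorems 3.6 and 3.8]{23Survey}, $S$ is of Lie type in characteristic other than $p$, and it is not exceptional by \cite[Theorem 1]{24GrPan}. Items (ii) and (iii) are \cite[Theorem 1]{20YanGrVas} and \cite[Theorem 1]{22GreVas}.
\end{proof}

Let $S$ have rank $l$ and be defined over the field of order $u=v^f$. The number $b$, indices and weights now refer to $S$. Every edge of $GK(S)$ is an edge of $GK(L)$.

\begin{lemma}\label{l:K}
We have $l\geq4$, and no prime in $\rho\setminus\{v\}$ divides $|K|$.
\end{lemma}

\begin{proof}
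At least four of $r_5,\dots,r_9$ divide $|S|$ by Lemma~\ref{l:reduction}(i), so $l\geq4$ by Lemma~\ref{l:cocliques}(i).

Suppose that $r\in\rho\setminus\{v\}$ divides $|K|$. By \eqref{e:cocl}, there is a coclique $\{r,s,s'\}$ with $s,s'>3$, and $s,s'\in\pi(S)$ by Lemma~\ref{l:reduction}(i). Consider the stabilizers in $S$ of a singular point and of a maximal totally singular subspace (for linear $S$, of any point). A prime of $\pi(S)$ dividing neither of their orders has a prescribed index: $m$ for $L_m(u)$, the odd one of $m-1$ and $m$ for $U_m(u)$, $2l-2$ for $O_{2l}^+(u)$, and $2l$ for the other groups. Since $s$ and $s'$ are nonadjacent, we may therefore assume that $s$ divides the order of a proper parabolic subgroup. As $K$ is nilpotent, $S$ acts on the Frattini quotient of the Sylow $r$-subgroup of $K$. Lemma~\ref{l:action} now gives $rs\in\omega(G)$, a contradiction.
\end{proof}

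It follows from Lemma~\ref{l:reduction}(iii) that $|\overline G/S|$ divides $6f$. Since $(u^k-1)/(k+1)$ increases with $k$, Lemma~\ref{l:orders} applied to $S$ and to $L$ gives
\begin{equation}\label{e:size}
\frac{u^k-1}{k+1}\leq\frac32\,q^{n-1}\qquad\text{for }1\leq k\leq l.
\end{equation}

\begin{lemma}\label{l:exist}
Every $R_i$ meets $\pi(S)$. If $i\geq5$, then $v\notin R_i$.
\end{lemma}

\begin{proof}
Suppose that $R_i\cap\pi(S)=\varnothing$. Then $v\notin R_i$, so $k_i$ is coprime to $|K|\cdot|S|$ by Lemma~\ref{l:K}. Hence $k_i$ divides $|\overline G/S|$, and so it divides $f$. Thus $u\geq2^{q+2}$. But \eqref{e:size} with $k=4$ gives $u^4<8q^9$, whereas $16^{q+2}>8q^9$ for all odd $q\geq3$.

If $v\in R_i$ with $i\geq5$, then the first claim and \eqref{e:cocl} place $v$ in a coclique of $GK(S)$ of size $5$. This contradicts Lemma~\ref{l:cocliques}(ii).
\end{proof}

Let $\sigma$ be the set of primes in $\rho\cap\pi(S)$ other than $v$, with $p$ removed if $p<11$.

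\begin{lemma}\label{l:transfer}
Two primes of $\sigma$ are adjacent in $GK(S)$ if and only if they are adjacent in $GK(L)$. In particular, a coclique of $GK(S)$ contained in $\sigma$ has size at most $5$.
\end{lemma}

\begin{proof}
Let $r\in\sigma$ and $j=2e(r)$, and write $f=(f)_rf'$. The prime $r\geq5$ divides $u^j-1=v^{fj}-1$, so it divides $v^{f'j}-1$ by Fermat's little theorem. Hence $(u^j-1)_r>(f)_r$. By Lemma~\ref{l:orders}(iii),
$$\exp_r(L)\geq\exp_r(S)\geq(u^j-1)_r>(f)_r\geq(|\overline G/S|)_r.$$
If $r,s\in\sigma$ are adjacent in $GK(L)$, then $\overline G$ has an element $g$ of order $\exp_r(L)\exp_s(L)$ by Lemmas \ref{l:L}(iii) and \ref{l:K}. By the displayed inequality, $rs$ divides $|\langle g\rangle\cap S|$. The last claim holds because five cliques cover $\rho$.
\end{proof}

\begin{lemma}\label{l:rank}
If $S$ is linear or unitary, then $l\leq10$, and otherwise $l\leq8$. Furthermore, if $\varphi(j)\geq4$ and $R_j(b)\subseteq\pi(S)$, then $R_j(b)$ meets $\sigma$.
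\end{lemma}

\begin{proof}
Call $j$ \emph{missing} if $\varphi(j)\geq4$ and $R_j(b)\subseteq\pi(S)\setminus\sigma$. Suppose that there are $c\geq1$ missing indices, and let $D$ be the product of the corresponding numbers $k_j(b)$. A prime divisor $r$ of $D$ is at least $11$, differs from $v$, and lies outside $\sigma$. So $r$ divides $q^2-1$, and $(D)_r\leq\exp_r(L)=(q^2-1)_r$ by Lemma~\ref{l:orders}(iii). Putting $\delta=(3,a-1)$, we see that $8\delta D$ divides $q^2-1$. Also $k_9\in\omega(\overline G)$ by Lemmas \ref{l:K} and \ref{l:exist}, so $k_9\leq2u^l$. Therefore
$$(8\delta D)^3<q^6<\tfrac{27}{26}(a^6+a^3+1)=\tfrac{27}{26}\,\delta k_9\leq\tfrac{27}{13}\,\delta u^l,$$
whence $D^3<u^l/200$. By Lemma~\ref{l:kj}, each $k_j(b)^3$ exceeds $u^{12}/343$, and this number exceeds both $u^{11}/200$ and $u^2$. So $D^3>u^{11+2(c-1)}/200$. We conclude that
\begin{equation}\label{e:rank}
l\geq2c+10.
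\end{equation}

Suppose now that $\pi(S)$ contains $N\geq6$ sets $R_j(b)$ with $\varphi(j)\geq4$, and that no edge of $GK(S)$ joins two of these sets. At most five of them meet $\sigma$ by Lemma~\ref{l:transfer}. So $c\geq N-5\geq1$, and \eqref{e:rank} gives $l\geq2N$.

If $S=L_m^\tau(u)$ with $m\geq12$, take all $j$ with $m/2<j\leq m$. If $S$ is symplectic or orthogonal with $l\geq9$, take all indices whose weight lies strictly between $l/2$ and $l$. There are $\lfloor(l-1)/2\rfloor\geq4$ such weights, at least two of them are odd, and an odd weight comes from two indices. In both cases the sets are pairwise nonadjacent by Lemma~\ref{l:adj}, while $N\geq6$ and $2N>l$. This contradiction proves the bounds on $l$. By \eqref{e:rank}, these bounds leave no missing index.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:l9l10}}\label{s:proof}

We keep the notation of Section~\ref{s:structure}. Using Lemma~\ref{l:exist}, choose $r_i\in R_i\cap\sigma$ for every $i\geq5$, and also for $i=3,4$ whenever $v\notin R_i$. By Lemma~\ref{l:transfer}, adjacency among the chosen primes in $GK(S)$ is given by Lemma~\ref{l:L}(i). Theorem~\ref{t:l9l10} follows from the next two lemmas, which together contradict Lemma~\ref{l:reduction}.

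\begin{lemma}\label{l:bcd}
$S$ is not a symplectic or orthogonal group.
\end{lemma}

\begin{proof}
Suppose that it is, so that $4\leq l\leq8$. By \eqref{e:cocl}, each chosen prime lies in a coclique of three chosen primes. So it has weight at least $2$ by Lemma~\ref{l:adj}(ii). Call a chosen prime $r$ an \emph{end} if it has a chosen neighbor $s$ which is adjacent to a chosen prime $s'\neq r$ not adjacent to $r$. Fix $z\in R_4(u)$. We claim that the following holds in $GK(S)$:
\begin{itemize}
\item[$(*)$] every end $r$ is equal or adjacent to $z$, and is adjacent to $v$ unless $e(r)=12$.
\end{itemize}
Indeed, $e(r)\neq e(s)$, since $s'$ is adjacent to only one of $r$ and $s$. The only two distinct indices with weights between $2$ and $8$ such that one is an odd multiple of the other are $4$ and $12$. If $\{e(r),e(s)\}=\{4,12\}$, then $(*)$ is immediate from Lemma~\ref{l:adj}(ii). Otherwise $w(r)+w(s)\leq l$, so $w(r)\leq l-2$ and $r$ is adjacent to $v$. Moreover, either $w(s)=2$, in which case $e(s)=e(z)$, or $w(r)+w(z)<l$. In both cases $r$ is equal or adjacent to $z$.

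The paths $(r_9,r_3,r_5)$ and $(r_6,r_3,r_5)$ show that $r_9$ and $r_6$ are ends if $v\notin R_3$. The path $(r_8,r_4,r_5)$ shows that $r_8$ is an end if $v\notin R_4$. If $n=10$, then $r_{10}$ is an end, since one of the paths $(r_{10},r_5,r_3)$ and $(r_{10},r_5,r_4)$ is available. By $(*)$ and Lemma~\ref{l:L}(ii), the nonadjacent primes $r_{n-1}$ and $r_n$ are not both ends. Hence either $v\in R_3$, or $n=9$ and $v\in R_4$.

If $n=9$ and $v\in R_4$, then $r_6$ and $r_9$ are ends not adjacent to $v$. If $n=10$ and $v\in R_3$, the same is true of $r_8$ and $r_{10}$. In each case $(*)$ shows that two nonadjacent primes both have index $12$, which is impossible.

Finally, let $n=9$ and $v\in R_3$. Then $u$ is odd, and $r_7$ and $r_8$ are not adjacent to $v$. By $(*)$, we have $e(r_8)=12$, and so $l\in\{6,7\}$ by Lemma~\ref{l:adj}(ii). The prime $r_9$ is not adjacent to $2$, so in $GK(S)$ it is not adjacent to $v$ either. Thus $\{v,r_7,r_8,r_9\}$ is a coclique of $GK(S)$. Lemma~\ref{l:cocliques} gives $S=O_{12}^-(u)$ and then $e(r_9)=12=e(r_8)$, a contradiction.
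\end{proof}

\begin{lemma}\label{l:a}
$S$ is not a linear or unitary group.
\end{lemma}

\begin{proof}
Suppose that $S=L_m^\tau(u)$. Then $9\leq m\leq11$ by Lemmas \ref{l:cocliques}(i) and \ref{l:rank}. Also $v\notin R_4$ by \eqref{e:cocl} and Lemma~\ref{l:cocliques}(ii).

We first show that every $r_4\in R_4\cap\pi(S)$ has weight $4$. By Lemma~\ref{l:adj}(i), the primes of $\sigma$ not adjacent to a prime of weight $k\leq4$ have at most $\max\{2,k-1\}$ different weights. So \eqref{e:cocl} yields $w(r_4)\geq4$, and $w(r_i)\geq5$ for $i\geq5$. Two adjacent primes with different weights, both at least $5$, have weights $\{5,10\}$ or, when $m=11$, weights $\{5,6\}$. Now $r_4$ is adjacent to the nonadjacent primes $r_5$ and $r_8$. Hence $w(r_4)\geq5$ would force $m=11$ and $\{w(r_5),w(r_8)\}=\{6,10\}$. By Lemma~\ref{l:rank}, the set $\sigma$ also contains primes of weights $7$, $8$, $9$ and $11$. These six primes would form a coclique, contrary to Lemma~\ref{l:transfer}. Thus $w(r_4)=4$.

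Next, $m\geq n$. Otherwise $m=9$ and $n=10$, and the adjacent primes $r_5$ and $r_{10}$ have equal weights. This is impossible since $r_4$ is adjacent to only one of them. So \eqref{e:size} applies with $k=n-1$ and gives $u^{n-1}<16q^{n-1}$. As $n-1\geq8$, we obtain
\begin{equation}\label{e:uq}
u^2<2q^2.
\end{equation}

By Lemmas \ref{l:L}(iii) and \ref{l:K}, the group $\overline G$ has an element $g$ of order $k_4k_8>q^6/4$. We claim that $g\in S$. Let $d$ be the order of $gS$ in $\overline G/S$, and suppose that $d>1$. Then $d$ is coprime to $6$, so $5\leq d\leq f$. By Lemma~\ref{l:reduction}(iii), $g$ is the product of an element of $PGL_m^\tau(u)$ and a field automorphism of order $d$. A suitable generator of $\langle g\rangle$ therefore extends to a Steinberg endomorphism of the algebraic group $PGL_m$ which fixes $g^d$ and, by the Lang--Steinberg theorem, has fixed point group isomorphic to $PGL_m^\tau(u^{1/d})$. Lemma~\ref{l:orders}(i) and \eqref{e:uq} give
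$$q^6/4<|g|\leq2d\,u^{10/d}\leq2fu^2\leq u^3<3q^3,$$
which is false for $q\geq3$. So $g\in S$.

Thus $k_4\in\omega(S)$, and all prime divisors of $k_4$ have weight $4$. By Lemma~\ref{l:orders}(iii), the number $k_4=(q^2+1)/2$ divides $k_4(b)=(u^2+1)/(2,u-1)$. The quotient is less than $4$ by \eqref{e:uq}, and its prime divisors are at least $5$. Hence it equals $1$. Since $u\neq q$, it follows that $u$ is even and $q^2-1=2u^2$. Then $q-1$ and $q+1$ are both powers of $2$, so $q=3$ and $u=2$. But now $r_8=41$ has index $e(41,\pm2)=20>m$, a contradiction.
\end{proof}

It remains to deduce Theorem~\ref{t:main}. Let $L=L_n^\varepsilon(q)$ be any simple linear or unitary group. When $q$ is even or $n\leq4$, the assertion is contained in \cite[Theorem 2.1]{23Survey}, and this accounts for all the groups in (i). Let $q$ be odd and $n\geq5$. Every finite group isospectral to $L$ is almost simple with socle isomorphic to $L$. This is proved in \cite{12GrLyt} for $L_5(q)$ and $L_7(q)$, in \cite{24GrPan} for $U_5(q)$ and $L_6^\pm(q)$, in \cite{26Pan} for $U_7(q)$, in \cite[Theorem 2]{26GreRod} for $n=8$, and in \cite[Theorem 1]{26Sta} for $n\geq11$. For $n=9$ and $10$, it is Theorem~\ref{t:l9l10}. Hence $h(L)$ is finite, and the groups between $L$ and $\Aut L$ that are isospectral to $L$ are determined in \cite{17Gre}. \qed

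\end{document}
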